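\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\lin}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}

\begin{document}

\title{Normed spaces with the intersection property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite-dimensional normed space has the intersection property if deleting a large ball from an intersection of small balls always leaves an empty or contractible set. We solve the problem, posed by Adams et al., of describing all such spaces. They are the $\ell_\infty$-sums of lines, planes, and smooth spaces in which all intersections of two unit balls are Minkowski summands of one fixed ball. The main tool is the topological criterion for Minkowski summands of Holmsen and Karasev. We also show that the lower bound for the Gromov--Hausdorff distance, for which the property was introduced, holds in every finite-dimensional normed space and is always sharp.
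\end{abstract}

\maketitle

\section{Introduction}

The nerve theorem applies to any family of open balls in a normed space $V$, since intersections of balls are convex. To detect the fundamental class of the sphere $V\cup\{\infty\}$ in this way, one has to add the complement of a large ball to the family, and convexity is lost. Adams, Bogatyi, Frick, Ilyukhin, Ivanov, Mikhailov, Tuzhilin, and Vikhrov~\cite{adams} met this difficulty when comparing the Hausdorff and Gromov--Hausdorff distances, and introduced the following condition. Throughout, $V$ is $\R^n$ with a norm whose closed unit ball is $B$.

\begin{definition}
The space $V$ has the \emph{intersection property} if for every $\rho>0$, all sufficiently large $t$, and all open balls $U_1,\dots,U_m$ of radii at most $\rho$, the set
\[
(U_1\cap\dots\cap U_m)\setminus tB
\]
is empty or contractible. The threshold for $t$ may depend only on $\rho$ and $V$.
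\end{definition}

The property is known for Euclidean spaces and the maximum norm~\cite[Lemmas 4.1 and 4.2]{adams}. Ilyukhin~\cite{ilyukhin} established it for all planes and for products of a planar ball with a cube. It fails for the octahedron, the dodecahedron, the icosahedron, and a square tube with spherical caps~\cite[Remark 4.5]{adams}. Problem 4.6 of~\cite{adams} asks for a description of all finite-dimensional normed spaces that have it.

Our goal is to give this description. The idea comes from the work of Holmsen and Karasev~\cite{hk} on colorful Carath\'eodory theorems for strong convexity. Recall that a convex compactum $A$ is a \emph{summand} of $K$ if $K=A+T$ for a convex compactum $T$. They use the fact, due to Karasev, that $A\setminus K$ is then empty or acyclic~\cite[Lemma 2.1]{hk}, and they prove a converse~\cite[Theorem 6.2]{hk}. This lets us replace the topological condition by an affine one, which can then be analyzed completely for non-smooth norms.

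We write $h_K(u)=\max_{x\in K}(u,x)$ for the support function, and
\[
N(p)=\{u\in\R^n : (u,p)=h_B(u)\}
\]
for the normal cone of $B$ at $p\in\partial B$. The space is \emph{smooth} if every $N(p)$ is a ray.

\begin{theorem}
\label{theorem:criterion}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $V$ has the intersection property.
\item[(b)] There is $\lambda\ge1$ such that $(U_1\cap U_2)\setminus\lambda B$ is empty or contractible for any two open unit balls $U_1,U_2$.
\item[(c)] There is $\lambda\ge1$ such that every nonempty intersection of two translates of $B$ is a summand of $\lambda B$.
\item[(d)] There is $\lambda\ge1$ such that, whenever $p,q\in\partial B$, $u\in N(p)$, $v\in N(q)$, and $u+v\ne0$, some $r\in\partial B$ satisfies $u+v\in N(r)$ and
\begin{equation}
\label{eq:three}
(B-p)\cap(B-q)\subseteq\l%
ambda(B-r).
\end{equation}
\end{enumerate}
\end{theorem}

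For $\lambda=1$, condition (c) is the \emph{generating} property studied in~\cite{hk}. It holds in dimensions one and two (see~\cite[Section 3.2]{schneider}), so Theorem~\ref{theorem:criterion} recovers the planar case. In higher dimensions, condition (d) turns out to be very restrictive at non-smooth points.

\begin{theorem}
\label{theorem:structure}
A finite-dimensional normed space has the intersection property if and only if it is isometric to an $\ell_\infty$-sum $V_1\oplus_\infty\dots\oplus_\infty V_m$ in which every $V_j$ either has dimension at most two, or is smooth and satisfies condition \textup{(d)}.
\end{theorem}

For the smooth factors, the description is the inclusion~\eqref{eq:three}; we do not have a restatement in terms of curvature alone. The inclusion is easy to test in concrete cases, as the next result shows.

\begin{corollary}
\label{corollary:examples}
Let $n\ge3$.
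\begin{enumerate}
\item A polyhedral space has the intersection property if and only if its unit ball is a Cartesian product of polygons and segments.
\item Every space whose unit sphere is $C^2$ with positive Gauss curvature has the intersection property.
\item The space $\ell_\alpha^n$ has the intersection property if and only if $\alpha=2$ or $\alpha=\infty$.
\item The unit balls with the intersection property form a dense meager subset of the space of origin-symmetric convex bodies in $\R^n$.
\end{enumerate}
\end{corollary}

The list in (1) has appeared before. It arises in the study of monotypic polytopes by McMullen, Schneider, and Shephard~\cite{mss}, which is the closest predecessor of our analysis of condition (c), and in Brown's work on suns~\cite{brown}.

\medskip

We return to the original purpose of the definition. The \emph{Jung constant} $J(V)$ is the supremum of the circumradii of sets of diameter $1$. For spaces with the intersection property, \cite[Theorem 6.1]{adams} bounds the Gromov--Hausdorff distance $d_{GH}(X,V)$ from below by $d_H(X,V)/(2J(V))$, where $d_H$ is the Hausdorff distance. For other spaces, \cite[Theorem 3.1]{adams} gives a weaker bound with the relative Jung constant. By Corollary~\ref{corollary:examples} most norms lack the intersection property, but the hypothesis can be dropped.

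\begin{theorem}
\label{theorem:gh}
For every finite-dimensional normed space $V\ne\{0\}$ and every nonempty $X\subseteq V$,
\[
d_{GH}(X,V)\ge\frac{d_H(X,V)}{2J(V)}.
\]
Equality holds when $X$ is the complement of an open ball.
\end{theorem}

\medskip

{\em Outline of the paper.} Section~\ref{section:topo} contains the version of the topological criterion that we need. Theorem~\ref{theorem:criterion} is deduced from it in Section~\ref{section:proof1}, and Theorem~\ref{theorem:structure} is proved in Section~\ref{section:proof2}. Section~\ref{section:examples} treats Corollary~\ref{corollary:examples}. The proof of Theorem~\ref{theorem:gh}, in Section~\ref{section:gh}, is independent of the rest.

\section{Differences of convex bodies}
\label{section:topo}

We shall use two standard descriptions of summands. For convex compacta $A$ and $K$, the following are equivalent:
\begin{itemize}
\item $A$ is a summand of $K$;
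\item the function $h_K-h_A$ is convex;
\item for every $u\ne0$ there is $t$ with $A+t\subseteq K$ and $h_{A+t}(u)=h_K(u)$.
\end{itemize}
Indeed, the second condition says that $h_K-h_A$ is a support function. The third says that $h_A+h_C=h_K$, where $C=\{t : A+t\subseteq K\}$. The second condition also shows that being a summand is preserved under Hausdorff limits of $A$ and $K$.

The converse in~\cite{hk} concerns a closed body minus an open one, and is proved with the Vietoris--Begle theorem. We need an open body minus a closed one, and we need contractibility instead of acyclicity. The following substitute for the Vietoris--Begle theorem handles both changes.

\begin{lemma}
\label{lemma:fibers}
Let $Y$ be an open subset of a product $P\times Q$ of manifolds, and let $\pi: Y\to P$ be the projection. If every nonempty fiber of $\pi$ is contractible, then $\pi^{-1}(W)\to W$ is a homotopy equivalence for every open $W\subseteq\pi(Y)$.
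\end{lemma}

\begin{proof}
A homotopy of a disk in $W$, with a given initial lift, can be lifted for a short time by keeping the $Q$-coordinate fixed, because $Y$ is open. So the map is a Serre microfibration. By~\cite[Lemma 2.2]{weiss}, a Serre microfibration with weakly contractible fibers is a Serre fibration. The exact homotopy sequence shows that the map is a weak equivalence, and Whitehead's theorem applies since both spaces are manifolds.
\end{proof}

The next lemma passes from differences to support functions. This passage underlies the proof of~\cite[Lemma 2.1]{hk}; for polytopes compare~\cite{abkw}.

\begin{lemma}
\label{lemma:dual}
For convex bodies $A,K\subset\R^n$, the set $(\inte A)\setminus K$ is homotopy equivalent to
\[
\Omega(A,K)=\{u\in\Sph : h_A(u)>h_K(u)\}.
\]
\end{lemma}

\begin{proof}
Consider the open subset
\[
Z=\{(x,u) : x\in\inte A,\ (u,x)>h_K(u)\}
\]
of $\R^n\times\Sph$. Its fiber over $u$ is convex, and is nonempty exactly when $u\in\Omega(A,K)$. Its fiber over $x$ is nonempty exactly when $x\in(\inte A)\setminus K$. In that case it is the intersection of $\Sph$ with an open convex cone not containing the origin, and so is contractible. Apply Lemma~\ref{lemma:fibers} to both projections.
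\end{proof}

\begin{proposition}
\label{proposition:summand}
A convex body $A$ is a summand of a convex body $K$ if and only if $(\inte A+t)\setminus K$ is empty or contractible for every $t\in\R^n$.
\end{proposition}

\begin{proof}
Put $f=h_K-h_A$. By Lemma~\ref{lemma:dual} we may replace $(\inte A+t)\setminus K$ with
\[
\Omega_t=\{u\in\Sph : f(u)<(u,t)\}.
\]
If $A$ is a summand of $K$, then $f$ is convex. Hence $\Omega_t$ is cut from the sphere by an open convex cone not containing the origin, and is empty or contractible.

For the converse we follow the scheme of~\cite[Theorem 6.2]{hk}. Let
\[
C=\{t : A+t\subseteq K\},\qquad Y=\{(t,u)\in\R^n\times\Sph : f(u)<(u,t)\}.
\]
The fibers of $Y$ over $\Sph$ are open half-spaces. The fiber over $t$ is $\Omega_t$, which is empty for $t\in C$ and contractible for $t\notin C$. By Lemma~\ref{lemma:fibers}, both maps in
\[
\R^n\setminus C\longleftarrow Y\longrightarrow\Sph
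\]
are homotopy equivalences. In particular, the convex compactum $C$ is nonempty.

Let $C_\varepsilon$ be the open Euclidean $\varepsilon$-neighborhood of $C$, and let $Y_\varepsilon$ be the part of $Y$ over $C_\varepsilon\setminus C$. The inclusion $C_\varepsilon\setminus C\subset\R^n\setminus C$ is a homotopy equivalence. So is $Y_\varepsilon\to C_\varepsilon\setminus C$, by Lemma~\ref{lemma:fibers}. Therefore $Y_\varepsilon\subset Y$ and $Y_\varepsilon\to\Sph$ are homotopy equivalences too. The last map must be surjective, since otherwise it would factor through a contractible set.

Thus for every $u\in\Sph$ there is $t\in C_\varepsilon$ with $f(u)<(u,t)\le h_C(u)+\varepsilon$. Letting $\varepsilon\to0$ gives $f\le h_C$. The opposite inequality follows from $A+C\subseteq K$, so $A+C=K$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:criterion}}
\label{section:proof1}

We use the following fact~\cite[Corollary 23.8.1]{rockafellar}: if finitely many convex sets have a common interior point, then the normal cone of their intersection at a point is the sum of their normal cones at that point.

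The implication (a)$\Rightarrow$(b) is immediate.

\medskip

(b)$\Rightarrow$(c). Up to translation, a nonempty intersection of two translates of $B$ has the form
\[
L_s=(B+sy)\cap(B-sy),\qquad \|y\|=1,\quad 0\le s\le1.
\]
For $s<1$ this is a convex body, and every translate of its interior is an intersection of two open unit balls. By Proposition~\ref{proposition:summand}, $L_s$ is a summand of $\lambda B$. The sets $L_s$ decrease to $L_1$ as $s\to1$, so they converge to $L_1$ in the Hausdorff metric. Hence $L_1$ is a summand of $\lambda B$ as well.

\medskip

(c)$\Rightarrow$(d). Put $L=(B-p)\cap(B-q)$ and $w=u+v$. Then $0\in L$ and $h_L(w)=0$. Since $L$ is a summand of $\lambda B$, there is $t$ with $L+t\subseteq\lambda B$ and $(w,t)=\lambda h_B(w)$. The point $r=t/\lambda$ belongs to $B$, because $0\in L$. Thus $r\in\partial B$, $w\in N(r)$, and~\eqref{eq:three} holds.

\medskip

(d)$\Rightarrow$(a). By scaling we may take $\rho=1$. Suppose that $U_1\cap\dots\cap U_m$ is nonempty, and let $A$ be the intersection of the corresponding closed balls. We claim that $A$ is a summand of $\lambda^{n-1}B$. For $\lambda=1$, this reduction to two translates is due to Karasev (see the introduction of~\cite{hk}).

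Fix $w\ne0$, and translate $A$ so that $(w,\cdot)$ attains its maximum on $A$ at the origin. Each of our balls that has the origin on its boundary is of the form $\rho_i(B-p_i)$ with $p_i\in\partial B$ and $\rho_i\le1$. Such a ball is contained in $B-p_i$, and its normal cone at the origin is $N(p_i)$. So $w$ lies in the sum of the cones $N(p_i)$. By Carath\'eodory's theorem for cones, after renumbering,
\[
w=u_1+\dots+u_k,\qquad u_i\in N(p_i),
\]
with $u_1,\dots,u_k$ linearly independent. In particular $k\le n$, and no partial sum vanishes.

We construct points $r_1,\dots,r_k\in\partial B$ such that
\[
u_1+\dots+u_j\in N(r_j)\quad\text{and}\quad A\subseteq\lambda^{j-1}(B-r_j).
\]
Take $r_1=p_1$. Given $r_j$ with $j<k$, apply (d) to $r_j$ and $p_{j+1}$, with the normals $u_1+\dots+u_j$ and $u_{j+1}$. This gives $r_{j+1}$ with
\[
A\subseteq\lambda^{j-1}\bigl((B-r_j)\cap(B-p_{j+1})\bigr)\subseteq\lambda^j(B-r_{j+1}).
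\]
In the end $A+\lambda^{n-1}r_k\subseteq\lambda^{n-1}B$, and the two bodies have the same support value at $w$. As $w$ was arbitrary, the claim follows.

Consequently $A$ is a summand of $tB$ for all $t\ge\lambda^{n-1}$. Since $\inte A=U_1\cap\dots\cap U_m$, Proposition~\ref{proposition:summand} gives (a). \qed

\section{Proof of Theorem~\ref{theorem:structure}}
\label{section:proof2}

The unit ball of an $\ell_\infty$-sum is the product of the unit balls of its factors. An intersection of two translates of such a product is the product of the corresponding intersections. Moreover, a product of convex compacta is a summand of another such product if and only if this holds in each factor. Finally, condition (c) for some $\lambda$ implies it for all larger $\lambda$. Hence an $\ell_\infty$-sum satisfies (c) if and only if all its factors do.

Spaces of dimension at most two satisfy (c), so Theorem~\ref{theorem:criterion} gives the ``if'' part. For the ``only if'' part, we split the space into factors that admit no further splitting. It remains to prove the following.

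\begin{proposition}
\label{proposition:smooth}
Suppose that $n\ge3$, that $V$ satisfies \textup{(d)}, and that $V$ is not an $\ell_\infty$-sum of two nonzero spaces. Then $V$ is smooth.
\end{proposition}

Call a linear subspace $E\subseteq\R^n$ \emph{regular} if for every nonzero $w\in E$ there is $r\in\partial B$ with
\[
w\in N(r)\subseteq E.
\]
Let $\mathcal X$ be the set of nonzero vectors that span regular lines. Since $B=-B$, these are exactly the outer normals of $B$ at its smooth points. A convex body is the intersection of its supporting half-spaces at smooth points. Therefore $\mathcal X$ spans $\R^n$ and
\begin{equation}
\label{eq:norm}
\|x\|=\sup_{u\in\mathcal X}\frac{|(u,x)|}{h_B(u)}.
\end{equation}

\begin{lemma}
\label{lemma:regular}
Assume \textup{(d)}. Then every subspace spanned by a subset of $\mathcal X$ is regular. If two such subspaces meet in a line, then this line is spanned by a vector of $\mathcal X$.
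\end{lemma}

\begin{proof}
For the first statement it suffices to show that $E+\R u$ is regular whenever $E$ is regular and $u\in\mathcal X\setminus E$. Take $w=cu+v$ with $v\in E$. We may assume that $c\ne0$ and $v\ne0$. Choose $p,q\in\partial B$ with
\[
cu\in N(p)\subseteq\R u,\qquad v\in N(q)\subseteq E.
\]
A hyperplane separating $B-p$ from $B-q$ would pass through the origin and give a nonzero vector of $N(p)\cap(-N(q))\subseteq\R u\cap E$. There is no such vector, so the two balls have a common interior point. Hence the normal cone of their intersection at the origin is $N(p)+N(q)$.

Condition (d) provides $r$ with $w\in N(r)$ and~\eqref{eq:three}. Passing to normal cones at the origin reverses the inclusion, so
\[
N(r)\subseteq N(p)+N(q)\subseteq E+\R u.
\]

For the second statement it suffices to show that the intersection of two regular subspaces $E_1,E_2$ is regular. Given a nonzero $w\in E_1\cap E_2$, choose $r_i$ with $w\in N(r_i)\subseteq E_i$. Then $r=(r_1+r_2)/2$ lies on $\partial B$, and $N(r)=N(r_1)\cap N(r_2)$. This cone contains $w$ and lies in $E_1\cap E_2$.
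\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:smooth}]
Choose a basis $e_1,\dots,e_n$ consisting of vectors of $\mathcal X$, and write $u_i$ for the coordinates of a vector $u$ in this basis. Define a graph on $\{1,\dots,n\}$ by joining $i$ and $j$ when some $u\in\mathcal X$ has $u_iu_j\ne0$. The nonzero coordinates of any vector of $\mathcal X$ lie in one component of this graph. If there were several components, then~\eqref{eq:norm} would exhibit $V$ as a nontrivial $\ell_\infty$-sum. So the graph is connected.

Suppose that $u\in\mathcal X$ and $u_iu_j\ne0$. The hyperplane spanned by $u$ and the vectors $e_k$, $k\ne i,j$, meets $\lin(e_i,e_j)$ in the line spanned by $u_ie_i+u_je_j$. By Lemma~\ref{lemma:regular}, this vector is in $\mathcal X$. After rescaling the basis, we may thus assume that $e_i-e_j\in\mathcal X$ for every edge $ij$ of a spanning tree. For distinct $i,j,k$ we have
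\[
\lin(e_i-e_j,\,e_j-e_k)\cap\lin(e_i,e_k)=\R(e_i-e_k).
\]
Applying the lemma along paths in the tree, we get $e_i-e_j\in\mathcal X$ for all $i\ne j$.

Fix $i\ne j$. Since $n\ge3$, there is a third index $k$. The vectors
\[
e_i,\quad e_j,\quad e_i-e_k,\quad e_j-e_k
\]
represent four points of the projective plane of $\lin(e_i,e_j,e_k)$, no three of them collinear. By the classical theorem on M\"obius nets (see~\cite{veblen}), every point of this plane with rational coordinates is obtained from these four by repeatedly joining points and intersecting lines. By Lemma~\ref{lemma:regular}, these operations stay within $\mathcal X$. Hence $e_i+ce_j\in\mathcal X$ for every rational $c$. It follows that all the hyperplanes
\[
H_{ij}(c)=\{u : u_j=cu_i\},\qquad i\ne j,\quad c\in\mathbb Q,
\]
are spanned by vectors of $\mathcal X$, and are therefore regular.

Now suppose that some cone $N(p)$ contains linearly independent vectors $a$ and $b$. Choose $i,j$ with $a_ib_j-a_jb_i\ne0$. As $u$ runs over the segment $[a,b]$, the point $(u_i:u_j)$ of the projective line moves continuously and injectively. So some hyperplane $H=H_{ij}(c)$ with rational $c$ contains a point $w=(1-s)a+sb$ with $0<s<1$, but does not contain $a$.

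By regularity, there is $r$ with $w\in N(r)\subseteq H$. Since $a,b,w\in N(p)$, we have
\[
(1-s)(a,r)+s(b,r)=h_B(w)=(1-s)h_B(a)+sh_B(b).
\]
As $(a,r)\le h_B(a)$ and $(b,r)\le h_B(b)$, both are equalities. Thus $a\in N(r)\subseteq H$, a contradiction. Hence every $N(p)$ is a ray.
\end{proof}

\section{Examples and non-examples}
\label{section:examples}

Here we prove the four parts of Corollary~\ref{corollary:examples}.

\medskip

(1) The factors of a polytope are polytopes, and a polytope of dimension at least two is not smooth. So this follows from Theorem~\ref{theorem:structure}. Note that products of polygons and segments are simple polytopes.

\medskip

(2) Let $D$ be the Euclidean unit ball, let $|\cdot|$ be the Euclidean norm, and write $\hat u=u/|u|$. The principal radii of curvature of $B$ are bounded and bounded away from zero. So there are $R>\varepsilon>0$ such that $\varepsilon D$ is a summand of $B$ and $B$ is a summand of $RD$. Since $B$ is strictly convex, this gives
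\begin{equation}
\label{eq:rolling}
\varepsilon(D-\hat u)\subseteq B-p\subseteq R(D-\hat u)\qquad\text{for }0\ne u\in N(p).
\end{equation}

We verify (d), where we may assume that $u,v\ne0$. A point $z$ lies in $D-\hat u$ exactly when $|u|\,|z|^2\le-2(u,z)$. Adding this to the same inequality for $v$, and using $|u+v|\le|u|+|v|$, we get
\[
(D-\hat u)\cap(D-\hat v)\subseteq D-\hat w,\qquad w=u+v.
\]
Together with~\eqref{eq:rolling}, this gives~\eqref{eq:three} with $\lambda=R/\varepsilon$.

\medskip

(3) The cases $\alpha=2$ and $\alpha=\infty$ follow from (2) and (1). The case $\alpha=1$ also follows from (1), since the cross-polytope is not simple for $n\ge3$. In the remaining cases we assume (d) and derive a contradiction. The ball is then strictly convex, so a normal determines its boundary point. All vectors below vanish outside the first three coordinates, and we put $c=2^{-1/\alpha}>1/2$.

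Let $1<\alpha<2$. Take $u=(1,2,1)$ and $v=(2,1,-1)$, with boundary points $p$ and $q$. Then $u+v=(3,3,0)$ and $r=(c,c,0)$. Consider
\[
z=s(1,-1,1)-Cs^2(1,1,0).
\]
Both $u$ and $v$ are orthogonal to $(1,-1,1)$ and have positive scalar product with $(1,1,0)$. The function $\sum_{i\le3}|x_i|^\alpha$ is $C^2$ near $p$ and $q$. So if $C$ is large, Taylor's formula gives $p+z\in B$ and $q+z\in B$ for all small $s>0$. On the other hand,
\[
\|r+z/\lambda\|^\alpha=1+(s/\lambda)^\alpha+O(s^2)>1
\]
for small $s>0$, which contradicts~\eqref{eq:three}.

Let $2<\alpha<\infty$. Take $p=u=(1,0,0)$, $q=(0,c,c)$, and $v=(0,\beta,\beta)$ with $\beta>0$. Then $r=(r_1,r_2,r_2)$ has positive entries, and $r_2\to0$ as $\beta\to0$. For $\eta>0$, consider
\[
z=(-\eta s^2,\ s-\alpha s^2,\ -s-\alpha s^2).
\]
As $s\to0$,
\begin{align*}
\|p+z\|^\alpha&=1-\alpha\eta s^2+o(s^2),\\
\|q+z\|^\alpha&=1+\alpha c^{\alpha-2}(\alpha-1-2\alpha c)s^2+o(s^2),\\
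\|r+z/\lambda\|^\alpha&=1+\frac{\alpha}{\lambda^2}\Bigl((\alpha-1)r_2^{\alpha-2}-\lambda\eta r_1^{\alpha-1}-2\lambda\alpha r_2^{\alpha-1}\Bigr)s^2+o(s^2).
\end{align*}
The first two expressions are less than $1$ for small $s\ne0$. By~\eqref{eq:three}, the coefficient of $s^2$ in the third is therefore nonpositive. Letting $\eta\to0$, we obtain $\alpha-1\le2\lambda\alpha r_2$. This is false for small $\beta$.

\medskip

(4) Density follows from (2). Let $\mathcal B_m$ be the set of unit balls satisfying (c) with $\lambda=m$. By Theorem~\ref{theorem:criterion}, it suffices to show that each $\mathcal B_m$ is closed and has empty interior.

Suppose that $B_k\to B$ with $B_k\in\mathcal B_m$. If $B$ and $B+x$ have a common interior point, then $B_k\cap(B_k+x)$ converges to $B\cap(B+x)$, which is thus a summand of $mB$. Touching translates are handled by the limit argument of Section~\ref{section:proof1}. So $\mathcal B_m$ is closed.

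Origin-symmetric simplicial polytopes are dense. None of them is simple, since for $n\ge3$ only simplices are both simple and simplicial. By (1), none of them belongs to $\mathcal B_m$. \qed

\section{Gromov--Hausdorff distance without the intersection property}
\label{section:gh}

The \emph{distortion} of a relation between two metric spaces is the supremum of $|d(a,a')-d(b,b')|$ over related pairs $(a,b)$ and $(a',b')$. The Gromov--Hausdorff distance is half the infimum of the distortions of correspondences (see~\cite[Section 7.3]{bbi}).

The lower bound below refines the proof of~\cite[Theorem 3.1]{adams}, which extends a map linearly over a fine triangulation and shows that the extension is onto. The new step is to send barycenters to circumcenters first.

\begin{proof}[Proof of Theorem~\ref{theorem:gh}]
Write $J=J(V)$. For the inequality we may assume that $d_{GH}(X,V)$ is finite. Let $C>2d_{GH}(X,V)$ and $\varepsilon>0$. There is a map $f:V\to X$, not necessarily continuous, of distortion less than $C$. Take a locally finite triangulation of $V$ by simplices of diameter less than $\varepsilon$. The images under $f$ of the vertices of a simplex $\sigma$ form a set of diameter at most $C+\varepsilon$. So there is a point $c(\sigma)$ within distance $J(C+\varepsilon)$ of all of them.

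Let $g:V\to V$ send the barycenter of each $\sigma$ to $c(\sigma)$, and be affine on the simplices of the barycentric subdivision. Suppose that $a$ lies in the simplex of a flag $\sigma_0\subset\dots\subset\sigma_k$, and let $v$ be a vertex of $\sigma_0$. Then $v$ is a vertex of every $\sigma_i$. By convexity of balls,
\begin{equation}
\label{eq:near}
\|a-v\|<\varepsilon,\qquad\|g(a)-f(v)\|\le J(C+\varepsilon).
\end{equation}
In particular, the continuous map $g$ has finite distortion $\delta$.

We show that $g$ is onto. Fix $y\in V$ and $R>\delta+\|y-g(0)\|$. For $\|a\|=R$ and $t\in[0,1]$, neither of the vectors
\[
g(a)-\bigl((1-t)y+tg(0)\bigr),\qquad g(a)-g(-ta)
\]
vanishes. So the map $a\mapsto g(a)-y$, from the sphere of radius $R$ to $V\setminus\{0\}$, is homotopic to the odd map $a\mapsto g(a)-g(-a)$. By Borsuk's theorem it has no extension to a map from the ball to $V\setminus\{0\}$. Hence $y\in g(V)$.

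Now~\eqref{eq:near} gives $d_H(X,V)\le J(C+\varepsilon)$. Letting $\varepsilon\to0$ and $C\to2d_{GH}(X,V)$ proves the inequality.

For the equality case, let $S$ be a compact set of diameter $1$ and circumradius $\rho$, translated so that $S\subseteq\rho B$. Since $\rho\le1$, the set $S\cup\{0\}$ also has diameter $1$. Put $X_\rho=V\setminus\inte(\rho B)$, so that $d_H(X_\rho,V)=\rho$.

By the definition of the circumradius, for every $y\in\inte(\rho B)$ there is $s(y)\in S$ with $\|y+s(y)\|\ge\rho$. Put $s(y)=0$ for $y\in X_\rho$. Then $y\mapsto y+s(y)$ maps $V$ onto $X_\rho$ with distortion at most $1$. Thus
\[
\frac{d_{GH}(X_\rho,V)}{d_H(X_\rho,V)}\le\frac1{2\rho}.
\]
By scaling, the left-hand side is the same for the complements of all open balls. Since $\rho$ can be taken arbitrarily close to $J$, the proof is complete.
\end{proof}

We end with two questions suggested by the smooth case.

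\begin{question}
Let $V$ be a smooth space of dimension at least three with the intersection property. Must some Euclidean ball be a summand of its unit ball?
\end{question}

\begin{question}
The proof of Theorem~\ref{theorem:criterion} replaces $\lambda$ by $\lambda^{n-1}$ when passing from two balls to arbitrarily many. Can this constant be bounded in terms of $\lambda$ alone?
\end{question}

\end{document}
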